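\documentclass[1p]{elsarticle}

\usepackage{amssymb,amsmath}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{{\mathfrak s}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cG}{{\mathcal G}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{Uniqueness and stability of the periodic wake in the KPP-Fisher equation with large delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the delay is large, every semi-wavefront of the delayed KPP-Fisher equation leaves a periodic wave train behind it. We prove that, above a threshold delay independent of the speed, there is exactly one slowly oscillating wave train for each speed $c\geq 2$. We then determine its stability. For large delays the wave train of minimal speed $c=2$ is spectrally stable on the whole line, while the wave train of any fixed speed $c>2$ is unstable.
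\end{abstract}

\end{frontmatter}

\section{Introduction and main results}

A population with oscillatory kinetics that invades an empty habitat typically leaves a periodic wave train behind its front. The stability of this train decides whether the wake of the invasion is regular or disordered \cite{SLF}. We study the uniqueness and the stability of the wake for the KPP-Fisher delayed equation
\begin{equation}\label{KPP}
u_t(t,x)=u_{xx}(t,x)+u(t,x)(1-u(t-h,x)).
\end{equation}
We write its waves of speed $c\geq2$ as $u=\phi(t+x/c)$, so that
\begin{equation}\label{pf}
\e\phi''(t)-\phi'(t)+\phi(t)(1-\phi(t-h))=0,\qquad \e:=c^{-2}\in(0,1/4].
\end{equation}
A {\it profile} is a positive bounded solution of (\ref{pf}) on $\R$. It is a {\it semi-wavefront} if $\phi(-\infty)=0$, and a {\it wave train} if it is periodic and non-constant. A wave train $\Phi$ is {\it slowly oscillating} if $\Phi-1$ changes sign at each of its zeros and any two zeros are more than $h$ apart.

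Semi-wavefronts exist for all $c\geq 2$ and $h\geq0$ \cite{DN,HT}, and Solar and Trofimchuk \cite{ST} proved that they are unique up to translation. Ducrot and Nadin \cite{DN} showed that a semi-wavefront tends at $+\infty$ either to $1$ or to a maximal wave train. The uniqueness of slowly oscillating wave trains is a separate problem. For $\e=0$, (\ref{pf}) is Wright's equation \cite{Wr} and the problem is Jones' conjecture. It was proved by Xie \cite{Xie} for $h\geq5.67$, and in full, with computer assistance, in \cite{Jaq,JLM}. For $\e>0$ bounded solutions of (\ref{pf}) are unstable in forward time, and we know of no uniqueness result.

Less is known about stability. Benguria and Solar \cite{BS} proved that semi-wavefronts with $c>2\sqrt2$ are stable in an exponentially weighted norm, but this norm does not see the wake. Morita \cite{Mo} showed that diffusion can destabilize even the spatially homogeneous oscillations of delayed equations. To our knowledge, no wave train of (\ref{KPP}) has been shown to be stable on the line.

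We settle both questions for large delays.

\begin{thm}\label{T1}
There is an absolute constant $h_0$ such that, for all $h\geq h_0$ and $c\geq2$, equation (\ref{pf}) has a unique (up to translation) slowly oscillating wave train $\Phi$. If a profile $\phi$ satisfies $\phi\leq1/4$ on some interval of length $h$, then $\phi(t)-\Phi(t+t')$ decays exponentially as $t\to+\infty$, for some $t'\in\R$.
\end{thm}

Let $T$ be the minimal period of $\Phi$. Substituting $u=\Phi(\tau)(1+e^{\lambda t}\zeta(\tau))$, $\tau=t+x/c$, into (\ref{KPP}) and linearizing, we obtain
\begin{equation}\label{lin}
\e\zeta''(\tau)-\Big(1-2\e\frac{\Phi'(\tau)}{\Phi(\tau)}\Big)\zeta'(\tau)=\lambda\zeta(\tau)+e^{-\lambda h}\Phi(\tau-h)\zeta(\tau-h).
\end{equation}
The {\it spectrum} $\Sigma$ of $\Phi$ is the set of $\lambda\in\mathbb C$ for which (\ref{lin}) has a non-zero solution with $\zeta(\tau+T)=e^{i\omega}\zeta(\tau)$ for some $\omega\in\R$. Translation invariance gives $0\in\Sigma$. The wave train is {\it spectrally stable} if $\Sigma\cap\{\Re\lambda\geq0\}=\{0\}$.

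\begin{thm}\label{T2}
{\rm (i)} If $c=2$ and $h$ is sufficiently large, then $\Phi$ is spectrally stable. Near $0$, the set $\Sigma$ is an analytic arc
$$\lambda(\omega)=-i\lambda_1\omega-\lambda_2\omega^2+O(\omega^3),$$
where $\lambda_1,\lambda_2$ are real and $T^2\lambda_1\to3/2$, $T^2\lambda_2\to3/10$ as $h\to\infty$.

{\rm (ii)} For each $c>2$ there is $h(c)$ such that, for $h\geq h(c)$, equation (\ref{lin}) has a non-zero $T$-periodic solution for some real $\lambda\in(1/T,h/T)$.
\end{thm}

\begin{corollary}
Fix $c\geq2$ and let $h$ be sufficiently large. Then the semi-wavefront of speed $c$ converges exponentially to the unique slowly oscillating wave train, and this train is spectrally stable if and only if $c=2$.
\end{corollary}
\begin{proof}
Since $\phi(-\infty)=0$, Theorem \ref{T1} applies. It remains to use Theorem \ref{T2}. \hfill$\square$
\end{proof}

The reason for this dichotomy is as follows. The wave train consists of narrow spikes separated by exponentially long gaps in which $\Phi$ is almost zero. A spike multiplies a slow perturbation by $1+\kappa\lambda$, where $\kappa$ is at most $T$ times a power of $h$. For $c>2$ a perturbation is transported across the gap in a time of order $T$, which is much less than $\kappa$, and the amplification wins. For $c=2$ it can only diffuse across the gap. This takes a time of order $T^2$, and the damping wins.

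Our results fall short of a complete solution in two respects: they do not cover intermediate delays, and the stability we prove is spectral, not nonlinear. The weighted maximum principle of Section \ref{S21} develops the argument of \cite{ST}, and the logarithmic derivative of the profile was used in \cite{HT}. The idea that a long gap erases the history of a solution goes back to work on Wright's equation \cite{Nu,Xie}.

\section{Proof of Theorem \ref{T1}}

The proof has four parts. In this section $C$ denotes positive absolute constants, and $h$ exceeds an absolute constant.

\subsection{Differential inequalities for profiles.}\label{S21}
Let $\sigma\in(1,2]$ be the smaller root of $\e\sigma^2-\sigma+1=0$, and let $\beta=1-2\e\sigma=\sqrt{1-4\e}$. For a profile $\phi$ we set
$$w=\ln\phi,\qquad p=w',\qquad a=\sigma-p,\qquad V(t)=\phi(t-h).$$
In what follows $f_h$ stands for $f(\cdot-h)$. Equation (\ref{pf}) can be written in either of the forms
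\begin{equation}\label{ric}
\e p'=p-\e p^2-1+V,\qquad \e a'=\beta a+\e a^2-V,
\end{equation}
and every constant multiple $U$ of $\phi(t)e^{-\sigma t}$ satisfies
\begin{equation}\label{Ueq}
\e U''-\beta U'=VU.
\end{equation}
The next lemma is elementary, and its proof is given in the appendix.

\begin{lemma}\label{El}
Every profile has the following properties.

{\rm (i)} $1-2V\leq p<\sigma$. In particular, $a>0$ and $U$ is decreasing.

{\rm (ii)} If $V\leq v$ on $[t,t+L]$, then $a(t)\leq 1/L+\sqrt{v/\e}$. If $V(t)\leq1/2$, then $a(t)\leq C/|\ln V(t)|$.

{\rm (iii)} Let $p\leq2\delta$ on $\R$. If $V\geq K^2$ on $[t,t+L]$ with $K>1$, then $p\leq1-K$ on $[t,\,t+L-1/4-\delta/(K^2-1)]$. If $V\geq1-\theta$ on $[t,t+L]$ with $\theta\geq0$, then $p(t)\leq2\theta+2\delta e^{-2L}$.

{\rm (iv)} If $\e q'=k(t)q+f$ on $[t,t+L]$ with $k\geq\beta$, then $|q(t)|\leq|q(t+L)|+C(1+L)\max|f|$.
\end{lemma}

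\begin{lemma}\label{MP}
Let $L\geq1$, $F\geq0$, $k(t)\geq\beta$ and $W(t)\geq0$. Let $y$ be a complex $C^2$ function on $[t_0,t_1]$, where $t_1=+\infty$ is allowed if $y(+\infty)=0$. Suppose that, wherever $y\neq0$,
$$\e|y|''-k|y|'\geq W(t)\Big(|y(t)|-\max_{[t_0,t]}|y|\Big)-F\,{\bf 1}_{[t_0,t_0+L]}(t).$$
Then $|y(t)|\leq\max\{|y(t_0)|,|y(t_1)|\}+12L^2F(1-e^{-(t-t_0)/L})$.
\end{lemma}
\begin{proof}
We may assume $F>0$. Denote the last term by $\chi(t)$. If the claim fails, $|y|-\chi$ has a positive maximum at an interior point $t$. Since $\chi$ increases, $|y(t)|=\max_{[t_0,t]}|y|$. Since $\e+\beta\geq1/4$, at this point
$$\e|y|''-k|y|'\leq\e\chi''-\beta\chi'\leq-3Fe^{-(t-t_0)/L}<-F\,{\bf 1}_{[t_0,t_0+L]}(t),$$
a contradiction. \hfill$\square$
\end{proof}

\subsection{Shape of the large oscillations.}
Set $D=e^{h/5}$ and $t_*=h+10\ln h$.

\begin{lemma}\label{Sh}
Suppose that a profile satisfies $\phi\leq1/4$ on $[t_0,t_0+h]$. Then there is a first $z>t_0+h$ with $\phi(z)=1$, and

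{\rm (a)} $p\geq1/2$ on $[t_0+h,z+h-3]$;

{\rm (b)} $a(t)\geq e^{(t-z-h)/4}$ on $[z+h+3,z+2h-4]$;

{\rm (c)} $w\leq-h^2$ on $[z+t_*,z+5h]$ and $w\leq-D$ on $[z+2h,z+5h]$;

{\rm (d)} $\phi-1$ is positive on $(z,z+h]$ and has exactly one zero in $(z,z+5h]$.
\end{lemma}
\begin{proof}
Let $[t_0,t_1]$ be the maximal interval on which $\phi\leq1/4$. By Lemma \ref{El}(i), $p\geq1/2$ on $[t_0+h,t_1+h]$. Hence $t_1$ is finite and $z\leq t_1+3$, which gives (a).

Thus $V(t)\geq e^{(t-z-h)/2}$ on $[z+h,z+2h-3]$. Lemma \ref{El}(iii) with $L=\delta=1$ now gives $p(t)\leq1-e^{(t-z-h)/4}$ on the interval in (b), and (b) follows. Integrating this bound, and using $p<2$ elsewhere, we obtain (c).

On $[z+h-3,z+h]$ we have $V\leq1$, so $p\geq-1$. With (a), this shows that $\phi>1$ on $(z,z+h]$. By the identity
\begin{equation}\label{mon}
\e\,(\phi'e^{-t/\e})'=e^{-t/\e}\phi\,(V-1),
\end{equation}
$\phi'$ can change sign on $[z+h,z+2h]$ only once, and only from minus to plus. Together with (c), this proves (d). \hfill$\square$
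\end{proof}

We call $z$ an {\it onset}. By (c), the lemma applies again with $t_0=z+2h$ and produces the next onset $z^+$, and so on. Since $\phi\leq e^{4h}$ on $[z-h,z^+]$ and $1/2\leq p<2$ on $[z+3h,z^+]$, we have
\begin{gather}
V+|p|\leq e^{Ch}\ \mbox{on } [z,z^+],\qquad D/2\leq z^+-z\leq e^{Ch},\label{cr}\\
V(t)\leq e^{(t-z^+-h)/2}\quad\mbox{on }[z+4h,z^++h].\label{Vs}
\end{gather}
Moreover,
\begin{equation}\label{ap}
a(t)+|a'(t)|\leq C/D\quad\mbox{if } t\in[z+3h,z^+] \mbox{ and } V(t)\leq e^{-D}.
\end{equation}
Indeed, $a\leq C/D$ on $[t,t+1]$ by Lemma \ref{El}(ii), so $|a'|\leq C/D$ at some point of this interval. It remains to apply Lemma \ref{El}(iv) to $\e a''=(\beta+2\e a)a'-Vp_h$.

\subsection{Non-existence of slowly oscillating wave trains of moderate size.}

\begin{lemma}\label{Lo}
Every slowly oscillating wave train $\Phi$ satisfies $\Phi\leq1/4$ on some interval of length $h$.
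\end{lemma}
\begin{proof}
Write $\max\Phi=M=e^H$ and $\min\Phi=e^{-A}=1-\delta$. Evaluating (\ref{ric}) at the extrema of $p$, and using $\e p<1/2$, we find that $1-M\leq p\leq2\delta$. We first claim that
\begin{equation}\label{MA}
M\leq(1+CA)^4.
\end{equation}
This is clear if $H<64\delta$, because $\delta\leq\min\{1,A\}$. Let $H\geq64\delta$. We have $\Phi\geq e^{H/2}$ on an interval of length $H/(4\delta)$ preceding a maximum. By Lemma \ref{El}(iii), $p\leq1-e^{H/4}$ on an interval of length $H/(8\delta)\geq8$. Hence $H+A\geq8(e^{H/4}-1)\geq H+4(e^{H/4}-1)$, and (\ref{MA}) follows.

Let $z<z'$ be consecutive zeros of $\Phi-1$ enclosing a point $t_m$ of global minimum. Then $V>1$ on $(z,z+h)$ and $V<1$ on $(z+h,z'+h)$. By (\ref{mon}), $\Phi$ decreases on $[z,t_m]$ and increases on $[t_m,z']$, and $t_m\leq z+h$. We claim that
\begin{equation}\label{mass}
\int_z^{z'}(1-\Phi)\,dt\geq\delta\sqrt h/C.
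\end{equation}
Set $\theta=\delta/\sqrt h$ and consider two cases.

Suppose that $\Phi\geq1-\theta$ on $[z,z+h/2]$. Then $V\geq1-\theta$ on $[z,z+3h/2]$, and Lemma \ref{El}(iii) gives $p\leq3\theta$ on $[t_m,t_m+\sqrt h/8]$. Since $w(t_m)\leq-\delta$, we get $w\leq-\delta/2$ on this interval, and (\ref{mass}) follows.

Otherwise $\Phi(t_1)<1-\theta$ for some $t_1\in[z,z+h/2]$. On $[t_m,z+h-1]$, Lemma \ref{El}(iii) gives $p(t)\leq2\delta e^{-2(z+h-t)}$, so that $w\leq-\delta/2$ there. As $\Phi$ decreases up to $t_m$, we obtain $\Phi\leq1-\theta$ on $[t_1,z+h-1]$. Again (\ref{mass}) follows.

Next, we integrate $1-V=p-\e p^2-\e p'$ over $[z+h,z'+h]$. By (\ref{MA}) and (\ref{mass}),
$$\delta\sqrt h/C\leq H+A+(2\delta+M-1)/4\leq CA(1+A)^3.$$
Since $\delta\geq\min\{A,1\}/2$, this yields $A\geq h^{1/8}/C$.

Now $\Phi\leq1/4$ on $[t_m,t_m+A/2-1]$, so $p\geq1/2$ on this interval shifted by $h$. Therefore $H\geq w(t_m+h)+A/4-1/2$. By (\ref{MA}) and the largeness of $A$, we get $w(t_m+h)\leq-A/8$. Since $\Phi\geq1$ on $[z',z'+h]$, it follows that $t_m+h<z'$. By monotonicity, $\Phi\leq e^{-A/8}\leq1/4$ on $[t_m,t_m+h]$. \hfill$\square$
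\end{proof}

\subsection{Proof of the wave train uniqueness.}
Let $\phi,\psi$ be profiles with onsets $z,\tilde z$. A tilde marks the quantities associated with $\psi$. Set
$$d(z,\tilde z)=\max_{t\in[3h,4h]}|w(z+t)-\tilde w(\tilde z+t)|.$$

\begin{lemma}\label{Co}
Let $d=d(z,\tilde z)$. Then $d(z^+,\tilde z^+)\leq d/2$ and $|(z^+-z)-(\tilde z^+-\tilde z)|\leq3d$. Moreover, $|\phi(z+t)-\psi(\tilde z+t)|\leq e^{Ch}d$ for $4h\leq t\leq z^+-z+4h$.
\end{lemma}
\begin{proof}
By (\ref{cr}), $d\leq e^{Ch}$. We may assume that $\psi(\tilde z+4h)\leq\phi(z+4h)=:\ell$, and we have $\ell\leq e^{-D}$. As $\tilde p\geq1/2$, $\psi$ reaches the level $\ell$ at a time $\tilde z+4h+\Delta$ with $0\leq\Delta\leq2d$. Translate both profiles so that $z+4h=\tilde z+4h+\Delta=0$. On $[-h,0]$ we then have $|w-\tilde w|\leq d+2\Delta\leq5d$ and $\phi,\psi\leq\ell$, so that $|\phi-\psi|\leq5d\ell$.

Put $y=(\phi-\psi)e^{-\sigma t}/\ell$. Then $y(0)=y(+\infty)=0$ and, by (\ref{Ueq}),
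$$\e y''-\beta y'=Vy+\psi e^{-\sigma h}y_h .$$
Where $y>0$, Lemma \ref{El}(i) gives $\psi e^{-\sigma h}<\phi e^{-\sigma h}<V$. Where $y<0$, we interchange $\phi$ and $\psi$. On $[0,h]$ the delayed term is at most $5d\ell$ in modulus. Hence Lemma \ref{MP} applies with $L=h$ and $F=5d\ell$, and gives
\begin{equation}\label{fw}
|\phi-\psi|\leq60h^2d\ell^2e^{\sigma t}\ \ (t\geq0),\qquad |a(0)-\tilde a(0)|=|y'(0)|\leq60hd\ell.
\end{equation}
By (\ref{ap}), $|\tilde a(0)-\tilde a(-\Delta)|\leq Cd/D$. Thus, for any two onsets,
\begin{equation}\label{slope}
|a(z+4h)-\tilde a(\tilde z+4h)|\leq C\,d(z,\tilde z)/D.
\end{equation}

By (\ref{Vs}) and Lemma \ref{El}(ii), $p\geq3\sigma/4$ on $[0,z^+]$, so $e^{\sigma z^+}\leq\ell^{-4/3}$. Hence (\ref{fw}) implies
$$|\phi-\psi|\leq\eta:=e^{-D/2}d\quad\mbox{on }[0,z^++4h].$$
By Lemma \ref{Sh}(a), $|z^+-\tilde z^+|\leq C\eta$. Together with $\Delta\leq2d$, this proves the last two assertions.

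Finally, $\e(a-\tilde a)'=(\beta+\e a+\e\tilde a)(a-\tilde a)-(V-\tilde V)$. Let $d^+=d(z^+,\tilde z^+)$. By Lemma \ref{El}(iv), (\ref{ap}) and (\ref{slope}) for the next pair of onsets,
$$|a-\tilde a|\leq Ch\eta+|a-\tilde a|(z^++4h)\leq Ch\eta+Cd^+/D\quad\mbox{on }[z^+,z^++4h].$$
We integrate from $z^+$, where $|w-\tilde w|\leq C\eta$, and allow for the shift $z^+-\tilde z^+$ by means of (\ref{cr}). This gives $d^+\leq e^{Ch}\eta+Chd^+/D$, and so $d^+\leq d/2$. \hfill$\square$
\end{proof}

Iterating Lemma \ref{Co}, we see that any two profiles with onsets approach each other exponentially at $+\infty$ after a suitable translation. Take a semi-wavefront $\phi$, which exists for all $c\geq2$ by \cite{HT}, and compare each of its onsets with the next one. The distances between consecutive onsets converge geometrically to some $T\geq D/2$, and $\phi(t+T)-\phi(t)$ decays exponentially. Therefore $\Phi=\lim_{j\to\infty}\phi(\cdot+jT)$ exists. It is a wave train with one onset per period, and it is slowly oscillating by Lemma \ref{Sh}.

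Every profile with an onset converges exponentially to a translate of $\Phi$. By Lemma \ref{Lo}, this applies to every slowly oscillating wave train. Two periodic functions that are asymptotic at $+\infty$ coincide, so Theorem \ref{T1} is proved. \hfill$\square$

\section{Proof of Theorem \ref{T2}}

From now on $c$ is fixed, $h$ is large, and the constants $C,\gamma>0$ may depend on $c$. We write $P$, $\sm$ and $\nn$ for positive quantities bounded by $Ch^C$, $Ce^{-\gamma h}$ and $Ce^{-\gamma h^2}$, respectively. They may change from line to line. By (\ref{cr}), $P/\sqrt T\leq\sm$ and $e^{Ch^{3/2}}T\nn\leq\nn$.

\subsection{Passage of a perturbation through a spike.}
Let $0$ be an onset of $\Phi$, and let $p,a,V$ refer to $\Phi$. Set
$$\alpha=-h^2,\quad b=4h,\quad L=\alpha+T-b,\quad U(t)=e^{-\int_\alpha^ta},\quad X=1-\ln U.$$
We call $[\alpha,b]$ the {\it spike} and $[b,\alpha+T]$ the {\it gap}. Lemmas \ref{El} and \ref{Sh} and inequality (\ref{Vs}) give
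\begin{gather}
V\leq\nn\ \mbox{on }[\alpha,\alpha+h]\cup[t_*+h,\alpha+T],\qquad a(t)\leq \frac{C}{h-t}\ \mbox{on }[b-T,h-2],\label{f1}\\
V+a+X\leq P\ \mbox{on }[\alpha,t_*+1],\qquad 1/U\leq P\ \mbox{on }[\alpha,h/2],\label{f2}\\
a\geq h^2\ \mbox{on }[t_*-1,t_*+1],\qquad T/2\leq X(b)\leq3T.\label{f3}
\end{gather}
The last estimate holds because $a$ has mean value $\sigma$ and is small in the gap. If $c>2$, then (\ref{ric}) gives $a(t)\leq e^{-\beta(t'-t)/\e}a(t')+\beta^{-1}\max_{[t,t']}V$ for $t<t'$. Taking $t'=(t+h)/2$, we obtain
\begin{equation}\label{f4}
a(t)\leq Ce^{-\gamma(h-t)}\quad\mbox{on }[b-T,h]\qquad(c>2).
\end{equation}

Define $\cA r=\e r''-(\beta+2\e a)r'$ and $\cL r=\cA r-Vr_h$. Then $\cL p=0$, and (\ref{lin}) reads $\cA\zeta=\lambda\zeta+e^{-\lambda h}V\zeta_h$. By (\ref{Ueq}), $y=Ur$ satisfies
\begin{equation}\label{conj}
\e y''-\beta y'=Vy+U\cA r.
\end{equation}
For $\alpha\leq t\leq t'\leq b$, set $E(t,t')=e^{-\beta(t'-t)/\e}U(t')^2/U(t)^2$ and
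$$I[f](t)=\frac1\e\int_t^bE(t,t')f(t')\,dt',\qquad\cG[f](t)=\int_\alpha^tI[f].$$
Every $r\in C^2[\alpha,b]$ satisfies
\begin{equation}\label{gr}
r'(t)=E(t,b)r'(b)-I[\cA r](t).
\end{equation}
We have $I[a]\leq1/(2\e)$ and $E(t,t')X(t')\leq X(t)$, and (\ref{ric}) gives $I[V]\leq a$. Consequently $\cG[X+a+V]\leq PX$.

\begin{lemma}\label{Sp}
Let $r\in C[\alpha-h,b]\cap C^2[\alpha,b]$ satisfy $r(\alpha)=0$, $|r|\leq e^{Ch}N$, $|r'(b)|\leq\nu T$, and $|\cL r|\leq\nu(X+a+V)$ on $[\alpha,b]$. Then
$$|r'(\alpha)|+\max_{[\alpha,b]}|r|/X\leq P(\nu+\nn N).$$
\end{lemma}
\begin{proof}
Put $\nu'=\nu+\nn N$ and $y=Ur$. By (\ref{conj}),
$$\e y''-\beta y'=Vy+V(U/U_h)y_h+U\cL r,\qquad U/U_h<1.$$
By (\ref{f2}) and (\ref{f3}), $U|\cL r|\leq P\nu$ and $|y(b)|\leq\nn N$. On $[\alpha,\alpha+h]$ the delayed term is at most $\nn N$. Lemma \ref{MP} gives $|y|\leq P\nu'$, and hence $|r|\leq P\nu'$ on $[\alpha,h/2]$.

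We now use (\ref{gr}) twice. In it, $|E(t,b)r'(b)|\leq2\nu X(t)$ by (\ref{f3}). First let $t\leq t_*$. On $[\alpha,t_*+1]$ we already know that $|\cA r|\leq P\nu'$. For $t'\geq t_*+1$ we have $E(t,t')\leq\nn$ by (\ref{f3}). Thus $|r'|+|r|\leq P\nu'$ on $[\alpha,t_*]$. In view of (\ref{f1}), this gives $|\cA r|\leq P\nu'(X+a+V)$ on the whole spike. Then (\ref{gr}) yields $|r|\leq P\nu'X$. \hfill$\square$
\end{proof}

Consider the problem
\begin{equation}\label{eta}
\cL\eta=p-hVp_h\ \mbox{on }[\alpha,b],\qquad\eta=0\ \mbox{on }[\alpha-h,\alpha],\qquad\eta'(b)=0.
\end{equation}
By Lemma \ref{Sp} with $\nu=0$ and $N=\max|r|$, the homogeneous version of (\ref{eta}) has only the zero solution. Shooting in $\eta'(\alpha)$, we see that (\ref{eta}) has a unique solution. It is real, and $|\eta|\leq PX$ by the same lemma.

\subsection{Asymptotic representation of the Floquet multiplier.}
For $c=2$, put $Z=2L\sqrt\lambda$, $S=Z^2$ and
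$$\Omega=\{|S|\leq1/4\}\cup\{\Re\lambda\geq0,\ |\lambda|\leq h^3/T^2\},\qquad\mu_0(\lambda)=Z/\sinh Z.$$
For $c>2$, put
$$\Omega=[0,h/T],\qquad\mu_0(\lambda)=(1+\lambda\eta(b)/\sigma)\,e^{-\lambda L/\beta}.$$

\begin{lemma}\label{Tr}
Let $\lambda\in\Omega$ and let $\zeta$ solve (\ref{lin}) on $\R$. Let $N_j$ be the maximum of $|\zeta|/(1+a)$ on $[\alpha+jT,\alpha+(j+1)T]$, and let $N=\max\{N_{-1},N_0,N_1\}$. Then
$$|\zeta(\alpha+T)-\mu_0\zeta(\alpha)|\leq\theta N,\qquad N_0\leq K(|\zeta(\alpha)|+|\zeta(\alpha+T)|)+\theta N,$$
where $(\theta,K)=(C/h^2,C)$ if $c=2$ and $(\theta,K)=(\sm,P)$ if $c>2$.
\end{lemma}
\begin{proof}
Put $m=\zeta(\alpha)/p(\alpha)$, $r=\zeta-mp$ and $\rho=\max_{[\alpha,b]}|r|/X$. Then $\cL r=\lambda\zeta+(e^{-\lambda h}-1)V\zeta_h$. By (\ref{f1}) and (\ref{f2}),
$$|\cL r|\leq\big(P|\lambda|(|m|+\rho)+\nn N\big)(X+a+V).$$
Each of $\Re\zeta'$, $\Im\zeta'$ is $O(N/\sqrt T)$ at some point of $[b,b+\sqrt T]$. In the gap, $|\cA\zeta|\leq C(|\lambda|+\nn)N$. So Lemma \ref{El}(iv) gives $|\zeta'(b)|\leq\sm N$, and $|r'(b)|\leq\sm N$ by (\ref{ap}). We apply Lemma \ref{Sp} and absorb the term $P|\lambda|\rho$ to obtain
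\begin{equation}\label{rho}
|r'(\alpha)|+\rho\leq P|\lambda||m|+\sm N/T.
\end{equation}
The same estimate holds for the next spike.

In the gap, $\e|\zeta|''-(\beta+2\e a)|\zeta|'\geq\Re\lambda\,|\zeta|-\nn N$. If $\Re\lambda<0$, then $12L^2|\lambda|\leq3/4$. Hence Lemma \ref{MP} gives
$$|\zeta|\leq4\max\{|\zeta(b)|,|\zeta(\alpha+T)|\}+\nn N\quad\mbox{in the gap}.$$
Together with (\ref{rho}), this proves the bound for $N_0$. It remains to estimate $\zeta_+:=\zeta(\alpha+T)$.

{\it Case $c=2$.} Here $\e=1/4$, $\beta=0$ and $\sigma=2$. By (\ref{f1}) and (\ref{rho}), $\zeta(b)=\zeta(\alpha)+O(N/h^2)$. The function $U$ is convex, $U(\alpha)=1$ and $U(t_*)\leq1/2$. Hence $a_*:=a(\alpha)$ lies between $1/(4h^2)$ and $C/h^2$. Since $p'(\alpha)=4V(\alpha)-a_*^2$, estimate (\ref{rho}) for the next spike gives $\zeta'(\alpha+T)=a_*O(N/h^2)$.

In the gap we use the variable $\tau=\alpha+T-t\in[0,L]$ and the function $U_+=U/U(\alpha+T)$. From $U_+''=4VU_+$ we get $U_+=(1+a_*\tau)(1+O(\nn))$. By (\ref{conj}), $y=U_+\zeta$ satisfies
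\begin{equation}\label{gap}
y''=4\lambda y+O(\nn N),
\end{equation}
with $y=\zeta_+$ and $dy/d\tau=a_*(\zeta_++O(N/h^2))$ at $\tau=0$. Since $|Z|\leq2h^{3/2}$, variation of constants yields
$$(1+a_*L)\zeta(b)=\zeta_+\cosh Z+a_*L\big(\zeta_++O(N/h^2)\big)\frac{\sinh Z}{Z}+O(\nn N).$$
On $\Omega$ we have $|\mu_0|\leq C$ and $|\mu_0\cosh Z|\leq C(1+|Z|)$, while $(1+|Z|)/(a_*L)\leq\sm$. Multiplying by $\mu_0/(a_*L)$, we obtain $\zeta_+=\mu_0\zeta(b)+O(N/h^2)$, as required.

{\it Case $c>2$.} We have
$$\cL(r-\lambda m\eta)=\lambda r+(e^{-\lambda h}-1)Vr_h+m(e^{-\lambda h}-1+\lambda h)Vp_h.$$
By (\ref{rho}), Lemma \ref{Sp} applies to $r-\lambda m\eta$ with $\nu=\sm N/T$. With (\ref{f4}), this gives
$$\zeta(b)=(1+\lambda\eta(b)/\sigma)\zeta(\alpha)+O(\sm N).$$
In the gap, $a\leq\nn$ by (\ref{f4}), and $q=\zeta'+\lambda\zeta/\beta$ satisfies
$$\e q'=(\beta+2\e a+\e\lambda/\beta)q+O((\lambda^2+\nn)N).$$
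By (\ref{rho}) for the next spike, $|q(\alpha+T)|\leq\sm N$. Hence $\int_b^{\alpha+T}|q|\leq\sm N$, and $\zeta_+=e^{-\lambda L/\beta}\zeta(b)+O(\sm N)$. \hfill$\square$
\end{proof}

We recall some facts of Floquet theory \cite[Chapter 8]{HVL}. Since $T>h$, the monodromy operator of (\ref{lin}) is compact, and it depends analytically on $\lambda$. Its non-zero eigenvalues are called multipliers. The generalized eigenspace of a multiplier $\mu$ consists of solutions on $\R$ that are $O((1+|t|)^k|\mu|^{t/T})$ for some $k$. The total multiplicity of the multipliers in an annulus is constant while none lies on its boundary, and a simple multiplier is analytic in $\lambda$ \cite[Chapters IV, VII]{Ka}.

\begin{lemma}\label{Mu}
Let $R=2$ if $c=2$, and let $R$ be any fixed positive power of $h$ if $c>2$. For $\lambda\in\Omega$, every multiplier with $1/2\leq|\mu|\leq R$ satisfies $\mu=\mu_0+o(1)$ as $h\to\infty$, uniformly in $\lambda$. If $3/4\leq|\mu_0|\leq3R/4$ on a connected set $\Omega'\subset\Omega$ containing $0$, then for $\lambda\in\Omega'$ there is exactly one such multiplier $\mu(\lambda)$. It is simple, and $\mu(0)=1$.
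\end{lemma}
\begin{proof}
Note that $\theta KR^3\to0$. If $\zeta(t+T)=\mu\zeta(t)$, then $N\leq RN_0$. Lemma \ref{Tr} gives first $N\leq CKR^2|\zeta(\alpha)|$ and then $|\mu-\mu_0|\leq C\theta KR^2$. In particular, for $\lambda\in\Omega'$ no multiplier lies on the boundary of the annulus. So it suffices to count the multipliers at $\lambda=0$, where $p$ provides the multiplier $1$.

Let $\lambda=0$, and let $\zeta$ belong to the sum of the generalized eigenspaces in question and satisfy $\zeta(\alpha)=0$. Then $Q=\sup_j(3R)^{-|j|}N_j$ is finite. Since $\mu_0(0)=1$, Lemma \ref{Tr} applied to the translates of $\zeta$ gives $|\zeta(\alpha+jT)|\leq C\theta Q(3R)^{|j|+2}$. It then gives $Q\leq C\theta KR^3Q$, so $\zeta=0$. Thus the sum of these eigenspaces is one-dimensional. \hfill$\square$
\end{proof}

\subsection{Proof of the stability at the minimal speed.}
Let $c=2$. We consider three ranges of $\lambda$.

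{\it Small $\lambda$.} Lemma \ref{Mu} applies to the disc $|S|\leq1/4$. There $\mu$ is analytic in $S$, real for real $S$, and converges uniformly to $Z/\sinh Z$ as $h\to\infty$. Also $\mu(0)=1$. By Cauchy's estimates, uniformly in $h$ and $|S|\leq1/8$,
$$\ln\mu=c_1S+c_2S^2+O(|S|^3),\qquad c_1\to-\tfrac16,\quad c_2\to\tfrac1{180},$$
with real $c_1,c_2$. For $S=x+iy$ this gives $\ln|\mu|=c_1x+c_2(x^2-y^2)+O(|S|^3)$. Hence there is $S_0>0$, independent of $h$, such that $|\mu|<1$ whenever $x\geq0$ and $0<|S|\leq S_0$. Solving $\ln\mu=i\omega$, we find $S=(-6i+o(1))\omega-(6/5+o(1))\omega^2+O(\omega^3)$. Since $\lambda=S/(4L^2)$ and $L/T\to1$, this is the arc in Theorem \ref{T2}(i).

{\it Intermediate $\lambda$.} Let $\Re\lambda\geq0$, $|S|\geq S_0$ and $|\lambda|\leq h^3/T^2$. From $\sinh Z/Z=\prod_{k\geq1}(1+S/(\pi k)^2)$ we get $|\mu_0|\leq(1+S_0^2/\pi^4)^{-1/2}<1$. By Lemma \ref{Mu}, no multiplier has modulus $1$.

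{\it Large $\lambda$.} Let $\Re\lambda\geq0$ and $|\lambda|\geq h^3/T^2$. Suppose that $\zeta(t+T)=e^{i\omega}\zeta(t)$, and now put $N=\max|\zeta|$. In the gap, $y=U_+\zeta$ satisfies (\ref{gap}) and $|y|\leq e^{Ch}N$. By Lemma \ref{MP}, $y$ differs by $O(\nn N)$ from the solution of $y''=4\lambda y$ with the same boundary values. At the midpoint $t_0$ of the gap, that solution equals $(y(b)+y(\alpha+T))/(2\cosh(Z/2))$. Since $\Re Z\geq h^{3/2}$ and $U_+\geq1$, we obtain
$$|\zeta(t_0)|\leq\vartheta N,\qquad\vartheta:=e^{-h^{3/2}/3}.$$
By (\ref{conj}), $y$ satisfies $\e y''=(\lambda+V)y+e^{-\lambda h}V(U/U_h)y_h$ on all of $\R$. On $[t_0,t_0+h]$ the last term is at most $\nn NU_+(t_0)$. Lemma \ref{MP} on $[t_0,+\infty)$ therefore gives $|U\zeta|\leq2\vartheta NU(t_0)$ there. Now $\Phi(t)=e^{2(t-T)}U(t)/U(T)$ and $U(t_0)/U(T)\leq e^{Ch}$, so
$$|\Phi\zeta|\leq e^{Ch}\vartheta N\quad\mbox{on }[t_0,T+b].$$
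Since $V\leq\nn$ in the gaps, it follows that $V|\zeta_h|\leq e^{Ch}\vartheta N$ on $[t_0,t_0+T]$. On this interval $\cA|\zeta|\geq-V|\zeta_h|$ wherever $\zeta\neq0$, and $|\zeta|\leq\vartheta N$ at both ends. Lemma \ref{MP} gives $N\leq T^2e^{Ch}\vartheta N\leq N/2$, so $\zeta=0$. This proves Theorem \ref{T2}(i). \hfill$\square$

\subsection{Proof of the instability of faster wave trains.}
Let $c>2$ and $M=\max\Phi$. By (\ref{f4}), $U(0)\geq1/C$ and $M\geq\Phi(h-3)\geq e^{\sigma h}/C$. Lemma \ref{El}(ii) gives $a\leq1+C\sqrt V$. Moreover, $\Phi\leq1$ on $[\alpha-h,0]$, $\Phi\leq e^{\sigma t}$ on $[0,h]$, $\Phi\leq M$ on $[h,t_*]$, and $\Phi\leq1$ on $[t_*,b]$. Hence (\ref{f3}) yields
\begin{equation}\label{TM}
T\leq2X(b)\leq C\sqrt M\ln h.
\end{equation}

\begin{lemma}\label{Am}
$\eta(b)\geq h\sqrt M/C$.
\end{lemma}
\begin{proof}
Set $h_\beta=h(1/\beta-1)>0$ and $\xi=\eta+(t-\alpha)p/\beta+h_\beta a$. We have
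$$\cL(tp)=2\e p'-(\beta+2\e a)p+hVp_h,\qquad\cL a=-\sigma V,$$
and $\e(p'-ap)=V-(\beta+\e\sigma)a$ by (\ref{ric}). Therefore
\begin{equation}\label{xi}
\cA\xi=V\xi_h-h_\beta Va_h+\frac2\beta\big(V-(\beta+\e\sigma)a\big).
\end{equation}
Moreover $|\xi(\alpha)|\leq\nn$, $|\xi'(b)|\leq C$, $\eta(b)=\xi(b)+O(h^2)$, and $|\xi|\leq P$ on $[\alpha-h,t_*]$. In particular, $|\cA\xi|\leq P(V+a)+\nn$ on the spike.

We first bound $\xi$ on $[\alpha,t_*]$. By (\ref{f4}), $I[V+a]\leq\sm$ on $[\alpha,h/2]$; for $I[a]$, split the integral at $3h/4$. So (\ref{gr}) gives $|\xi|\leq\sm$ on $[\alpha,h/2]$. Then (\ref{xi}) improves to $|\cA\xi|\leq C(V+a)+\nn$ on $[\alpha,t_*+1]$. We have $\cG[V]\leq X$ and, by Fubini's theorem,
$$\cG[a](t)\leq\frac1\beta\int_\alpha^ba(t')\min\Big\{1,\frac{U(t')^2}{U(t)^2}\Big\}dt'\leq\frac{X(t)}\beta .$$
Using (\ref{gr}) and (\ref{f3}) once more, we obtain $|\xi|\leq CX$ on $[\alpha,t_*]$.

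Let $J=\cG[V](b)$. Applying (\ref{gr}) to $p$ gives $\cG[Vp_h](b)=O(1)$, that is, $\cG[Va_h](b)=\sigma J+O(1)$. Also $\cG[a](b)\leq P$. Thus (\ref{gr}) and (\ref{xi}) yield
\begin{equation}\label{xib}
\eta(b)=(\sigma h_\beta-2/\beta)J-\cG[V\xi_h](b)+O(P).
\end{equation}
Here $J=\int_\alpha^bgV$ with $g(t)=\e^{-1}\int_\alpha^tE(t',t)\,dt'$. Since $a\leq C\sqrt M$, we have $g\geq1/(C\sqrt M)$ on $[0,b]$. Since $p<2$, we have $V\geq M/e$ on a subinterval of length $1/2$. Hence $J\geq\sqrt M/C$.

It remains to bound the middle term of (\ref{xib}). If $t\leq t_*$ and $X(t)>\sqrt h$, then $\Phi(t)=e^{\sigma t}U(t)/U(0)\leq v:=PMe^{-\sqrt h}$. Consequently, on the spike,
$$V|\xi_h|\leq C\sqrt h\,V+P\min\{V,v\}+\nn .$$
The function $q=I[\min\{V,v\}]$ satisfies $0\leq q\leq I[V]\leq a$, so $\e q'\geq2\e q^2-v$. As $q(b)=0$, it follows that $q\leq\sqrt{v/(2\e)}$. Therefore
$$|\cG[V\xi_h](b)|\leq C\sqrt h\,J+P\sqrt Me^{-\sqrt h/2}+\nn=o(hJ),$$
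and the lemma follows from (\ref{xib}). \hfill$\square$
\end{proof}

By (\ref{TM}) and Lemma \ref{Am}, $h/(C\ln h)\leq\eta(b)/T\leq P$. Thus $\mu_0$ is positive, log-concave and bounded by $P$ on $\Omega$, with
$$\mu_0(0)=1,\qquad\mu_0(1/T)\geq2,\qquad\mu_0(h/T)<1/2.$$
Let $\lambda'\in(1/T,h/T)$ be the point where $\mu_0=3/4$. We apply Lemma \ref{Mu} with $\Omega'=[0,\lambda']$ and with $R$ a sufficiently high power of $h$. The multiplier $\mu(\lambda)$ is continuous, and it is real because it is unique. Since $\mu(1/T)>1>\mu(\lambda')$, it equals $1$ at some $\lambda\in(1/T,h/T)$. This completes the proof of Theorem \ref{T2}. \hfill$\square$

\section*{Appendix}

Here we prove Lemma \ref{El}.

(i) By (\ref{Ueq}), $U'e^{-\beta t/\e}$ is strictly increasing. If $U'\geq0$ at some point, then $\phi$ grows at least like $e^{\sigma t}$, which is impossible. Hence $a>0$, and $V(t')\leq V(t)e^{\sigma(t'-t)}$ for $t'\geq t$.

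Next we record a comparison argument. Let $A>0$ satisfy $\e A'\leq\beta A+\e A^2-V$ on $[t,t_1)$, where either $t_1=+\infty$ or $A(t_1-)=+\infty$. Then $a(t)\leq A(t)$. Otherwise $a-A$ stays positive and $(a-A)'\geq(a-A)^2$, so that $a$ blows up in finite time.

Take $A=\sigma-1+y$, where $y(t')=2V(t)e^{\sigma(t'-t)}\geq2V(t')$. Then
$$\beta A+\e A^2-V\geq y/2+\e(1-y)^2\geq\e\sigma y=\e A'.$$
Hence $p(t)\geq1-2V(t)$.

(ii) Take $A(t')=1/(t+L-t')+k$, where $k>0$ and $\beta k+\e k^2\geq v$. This gives $a(t)\leq1/L+k$. The choice $k=\sqrt{v/\e}$ is always admissible. So is $k=2\sqrt v$ when $v\leq1$, because $\beta^2+4\e=1$. For the second assertion, take $L=|\ln V(t)|/4$ and $v=\sqrt{V(t)}$.

(iii) The function $p-\e p^2$ increases for $p<\sigma$. So, on $[t,t+L]$, the inequality $p\geq1-K$ implies
$$\e p'\geq1-K-(K-1)^2/4+K^2-1\geq(K^2-1)/2,$$
and thus $p'\geq2(K^2-1)$. Since $p(t+L)\leq2\delta$, a point where $p>1-K$ lies within distance $(2\delta+K-1)/(2(K^2-1))$ of $t+L$. This proves the first assertion. For the second, note that $\e p'\geq p/2-\theta$ wherever $p>2\theta$, so that $(p-2\theta)'\geq2(p-2\theta)$ there.

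(iv) By variation of constants,
$$|q(t)|\leq|q(t+L)|+\frac{\max|f|}{\e}\int_0^Le^{-\beta t'/\e}dt'.$$
It remains to note that either $\beta\geq1/2$ or $\e\geq3/16$. \hfill$\square$

\end{document}
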